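# Blow-up for the Hardy–Sobolev equation on a manifold by direct maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheikh Ali and Robert proved that, in dimension $n\ge7$, the Hardy–Sobolev equation on a closed manifold admits one-bubble blow-up whenever the potential takes a critical value at the singular point. Their proof uses a Lyapunov–Schmidt reduction and a fourth-order expansion of the reduced energy. We obtain the solutions instead as maximizers of an explicit functional. The proof involves no linearized operator and expands the metric only to second order. It also covers $n=5,6$ and potentials that are merely continuous.

## 1. Introduction

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n$. Fix $x_0\in M$ and $s\in(0,2)$, and put
$$
r=d_g(x_0,\cdot),\qquad \Delta_g=-\operatorname{div}_g\nabla,\qquad q=\frac{2(n-s)}{n-2},\qquad c_{n,s}=\frac{(n-2)(6-s)}{12(2n-2-s)} .
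$$
Note that $2<q<\frac{2n}{n-2}$. We study positive solutions of $\Delta_gu+hu=r^{-s}u^{q-1}$. The Euclidean equation $\Delta U=|x|^{-s}U^{q-1}$ is solved by
$$
U(x)=\big((n-s)(n-2)\big)^{\frac{n-2}{2(2-s)}}\big(1+|x|^{2-s}\big)^{-\frac{n-2}{2-s}}
$$
and by its dilates $U_\delta(x)=\delta^{-\frac{n-2}{2}}U(x/\delta)$.

Fix $r_0>0$ smaller than a third of the injectivity radius. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,r_0]$ and to $0$ on $[2r_0,\infty)$. The *bubble* is the function on $M$ given in normal coordinates at $x_0$ by
$$
B_\delta=\chi(r)\,U_\delta .
$$
Another choice of cutoff changes $B_\delta$ by $o(1)$ in $H^1(M)$ as $\delta\to0$.

### Known results

Assume that $\Delta_g+h$ is coercive. Jaber [J] found minimizing solutions when $n\ge4$ and $h(x_0)<c_{n,s}\operatorname{Scal}_g(x_0)$. Cheikh Ali and Mazumdar [CM] proved compactness of the solution set under this inequality, for $h\in C^1$. Cheikh Ali [C] showed that one-bubble blow-up forces
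$$
h(x_0)=c_{n,s}\operatorname{Scal}_g(x_0).\tag{1}
$$

The converse is the main theorem of Cheikh Ali and Robert [CR, Theorem 1.1]. It states that if $n\ge7$, $h\in C^p(M)$ with $p\ge2$, and (1) holds, then there are potentials $h_k\to h$ in $C^p(M)$ with positive solutions $u_k=B_{\delta_k}+o(1)$. Their proof follows the method of Robert and Vétois [RV] for $s=0$. It is the only proof I know of.

### What is new

We give a short proof of this theorem, in a stronger form.

**Theorem.** *Let $n\ge5$ and $h\in C^0(M)$. Assume that $\Delta_g+h$ is coercive and that (1) holds. Then there are real numbers $t_k\to0$, positive numbers $\delta_k\to0$, and functions $u_k\in H^1(M)\cap C^0(M)$ such that*
$$
\Delta_gu_k+(h+t_k)u_k=r^{-s}u_k^{q-1}\quad\text{in }M,\tag{2}
$$
*with $u_k>0$ on $M$ and $u_k=B_{\delta_k}+o(1)$ in $H^1(M)$.*

If $h\in C^p(M)$, then $h_k=h+t_k\to h$ in $C^p(M)$. So the Theorem contains [CR, Theorem 1.1]. The dimensions $5$ and $6$ were left open in [CR].

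The idea is to maximize
$$
\int_M r^{-s}|u|^q-\frac1\varepsilon\|u\|_2^q\qquad\text{subject to}\qquad\int_M\big(|\nabla u|^2+(h-\varepsilon)u^2\big)=1 .
$$
On a bubble, lowering $h$ by $\varepsilon$ gains a term of order $\varepsilon\delta^2$. The penalty costs only $O(\delta^q/\varepsilon)$, and $q>2$. Hence the supremum exceeds the Euclidean threshold and is attained. As $\varepsilon\to0$, the penalty forces the maximizers to concentrate. In the Euler–Lagrange equation the penalty only adds a constant to the potential, and the sharp Euclidean inequality shows that this constant tends to $0$.

This removes all the main steps of [CR]:

- the nondegeneracy of $U$ and the uniform inversion of the linearized operator;
- the fixed-point construction of a correction term and its $C^1$ dependence on $\delta$;
- the blow-up analysis of that correction;
- the expansion of the energy to order $\delta^4$, and the case distinction on its nonlocal coefficient $L_g$.

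The proof in [CR] passes through a second statement, their Theorem 1.2, which specifies the sign of the perturbation under the extra hypothesis $L_g\neq0$. We neither use nor reprove that statement.

The individual tools are classical. The threshold argument goes back to Aubin [Au], Brezis–Nirenberg [BN] and Lieb [L]. Lower-order penalties with a large coefficient are used to prove sharp Sobolev inequalities, for instance by Druet–Hebey–Vaugon [DHV] and Li–Ricciardi [LR]. For the bubble itself, Lemma 2 below is Jaber's test-function computation [J]. Lemma 3 is a weighted estimate in the style of Agmon [Ag].

## 2. Notation and classical facts

Let $A=\int_{\mathbb R^n}|\nabla U|^2dx=\int_{\mathbb R^n}|x|^{-s}U^qdx$. To remove constants, **we divide both the Riemannian measure and Lebesgue measure by $A$**. All integrals and norms below refer to these normalized measures. This does not affect the weak form of (2).

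For $u\in H^1(M)$ and $v\in D:=D^{1,2}(\mathbb R^n)$, set
$$
Q(u)=\int_M\big(|\nabla u|^2+hu^2\big),\qquad N(u)=\int_Mr^{-s}|u|^q,
$$
$$
Q_E(v)=\int_{\mathbb R^n}|\nabla v|^2,\qquad N_E(v)=\int_{\mathbb R^n}|x|^{-s}|v|^q .
$$
Thus $Q_E(U_\delta)=N_E(U_\delta)=1$. By coercivity, $Q^{1/2}$ is an equivalent Hilbert norm on $H^1(M)$.

We identify functions supported in $\{r\le 2r_0\}$ with functions on $\mathbb R^n$ through normal coordinates, so that $r=|x|$. Multiplication by $\chi(r)$ is then bounded from $H^1(M)$ to $D$, and from $D$ to $H^1(M)$.

Besides the Sobolev and Rellich theorems, we use four standard facts.

**(F1) Hardy and Hardy–Sobolev inequalities.** For $v\in D$,
$$
\int_{\mathbb R^n}|x|^{-2}v^2\le\frac4{(n-2)^2}Q_E(v),\qquad N_E(v)\le Q_E(v)^{q/2}.
$$
Equality holds in the second exactly for the multiples of the $U_\delta$ ([L, Theorem 4.3], [CC]). By a cutoff, $\int_Mr^{-2}u^2+N(u)^{2/q}\le CQ(u)$ on $H^1(M)$.

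**(F2) Brezis–Lieb lemma** [BL]. If $(f_j)$ is bounded in $L^q$ of a measure space and $f_j\to f$ a.e., then $\|f_j\|_q^q=\|f\|_q^q+\|f_j-f\|_q^q+o(1)$.

**(F3) Euclidean extremal sequences** (Lions [Li]). Suppose $0\le v_k\in D$, $Q_E(v_k)\to1$ and $N_E(v_k)\to1$. Then, along a subsequence, $v_k-U_{\delta_k}\to0$ in $D$ for some $\delta_k>0$. The Appendix recalls the short deduction from (F1) and (F2).

**(F4) Regularity** [J, §2, Steps 4–6]. Let $a\in C^0(M)$ with $\Delta_g+a$ coercive. A nonzero, nonnegative weak solution $u\in H^1(M)$ of $\Delta_gu+au=r^{-s}u^{q-1}$ is continuous and positive on $M$.

From now on the hypotheses of the Theorem are in force.

## 3. Three lemmas

The first lemma transfers the Euclidean facts to $M$.

**Lemma 1.**

(a) *If $w_k\rightharpoonup0$ in $H^1(M)$, then $N(w_k)\le Q(w_k)^{q/2}+o(1)$.*

(b) *If moreover $w_k\ge0$, $Q(w_k)\to1$ and $N(w_k)\to1$, then along a subsequence $w_k=B_{\delta_k}+o(1)$ in $H^1(M)$, with $\delta_k\to0$.*

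(c) *There is $\rho>0$ such that $\int_{\{r<\rho\}}r^{-2}u^2\le\frac12Q(u)$ for all $u\in H^1(M)$.*

*Proof.* Let $w_k\rightharpoonup0$. By Rellich's theorem, $w_k\to0$ in $L^q(M)$ and in $L^2(M)$. Take any $\sigma_k\to0^+$ with $\|w_k\|_q/\sigma_k\to0$, and put $\eta_k=\chi(r/\sigma_k)$ and $v_k=\eta_kw_k$. Then
$$
\|w_k\nabla\eta_k\|_2\to0,\qquad 0\le N(w_k)-N(v_k)\le C\sigma_k^{-s}\|w_k\|_q^q\to0 .
$$
On the support of $\eta_k$ the metric is Euclidean up to a factor $1+o(1)$. Therefore
$$
N_E(v_k)=N(w_k)+o(1),\qquad Q_E(v_k)=\int_M\eta_k^2|\nabla w_k|^2+o(1)\le Q(w_k)+o(1).\tag{3}
$$

(a) This follows from (3) and (F1).

(b) Here (3) and (F1) force $N_E(v_k)\to1$, $Q_E(v_k)\to1$ and $\int_M(1-\eta_k^2)|\nabla w_k|^2\to0$. The last limit gives $w_k-v_k\to0$ in $H^1(M)$. By (F3), $v_k-U_{\delta_k}\to0$ in $D$ along a subsequence. The supports of the $v_k$ shrink to the origin, so $\delta_k\to0$. Multiplying by $\chi(r)$ gives $v_k-B_{\delta_k}\to0$ in $H^1(M)$.

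(c) If not, there are $\rho_k\to0$ and $u_k\rightharpoonup u$ with $Q(u_k)=1$ and $\int_{\{r<\rho_k\}}r^{-2}u_k^2>\frac12$. Put $w_k=u_k-u$, so that $Q(w_k)=1-Q(u)+o(1)\le1+o(1)$. Choose $\sigma_k$ as above, with also $r_0\sigma_k\ge\rho_k$. Then $v_k=u_k-u$ on $\{r<\rho_k\}$, and $\int_{\{r<\rho_k\}}r^{-2}u^2\to0$. By Hardy's inequality, (3) and $n\ge5$,
$$
\tfrac12\le\int_{\mathbb R^n}|x|^{-2}v_k^2+o(1)\le\tfrac49+o(1),
$$
a contradiction. ∎

Define the density
$$
e(u)=|\nabla u|^2+r^{-2}u^2+r^{-s}|u|^q ,
$$
and let $e_E$ be its Euclidean counterpart. Call a sequence $(u_k)$ *tame* if, for some $\delta_k\to0^+$,
$$
u_k=B_{\delta_k}+o(1)\ \text{ in }H^1(M)\qquad\text{and}\qquad\int_Mr^{5/2}e(u_k)=O(\delta_k^{5/2}).\tag{4}
$$
At infinity $e_E(U)=O(|x|^{2-2n})$, so $\int|x|^{5/2}e_E(U)<\infty$ because $n\ge5$. Hence $(B_{\delta_k})$ is tame for every $\delta_k\to0^+$, and the integrals
$$
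\mu=\int_{\mathbb R^n}U^2,\qquad \alpha=\int_{\mathbb R^n}|x|^2|\nabla U|^2,\qquad \beta=\int_{\mathbb R^n}|x|^{2-s}U^q
$$
are finite.

Multiply $\Delta U=|x|^{-s}U^{q-1}$ by $|x|^2U$ and by $|x|^2\,x\cdot\nabla U$, and integrate by parts. The boundary terms vanish since $n\ge 5$, and we obtain
$$
\alpha-n\mu=\beta,\qquad \frac{n-4}2\,\alpha=\frac{n+2-s}q\,\beta .
$$
These give $\alpha=\frac{n(n-2)(n+2-s)}{2(2n-2-s)}\mu$ and
$$
\alpha-\frac2q\beta=\frac{6-s}{n+2-s}\,\alpha=6n\,c_{n,s}\,\mu.\tag{5}
$$

The next lemma is the only place where (1) is used.

**Lemma 2.** *If $(u_k)$ is tame, then $Q(u_k)\to1$, $\|u_k\|_2^2=(\mu+o(1))\delta_k^2$, and*
$$
N(u_k)\le Q(u_k)^{q/2}+o(\delta_k^2).
$$
*Moreover, $N(B_\delta)=Q(B_\delta)^{q/2}+o(\delta^2)$ as $\delta\to0$.*

*Proof.* Write $\delta=\delta_k$. By (4), replacing $u_k$ by $\chi(r)u_k$ changes $Q$, $N$ and $\|\cdot\|_2^2$ by $O(\delta^{5/2})$. Put
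$$
V_k(y)=\delta^{\frac{n-2}2}\big(\chi(r)u_k\big)(\delta y).
$$
By (4), $V_k\to U$ in $D$ and $\int|y|^{5/2}e_E(V_k)$ is bounded. Hölder's inequality and (F1) give
$$
\int|y|^2e_E(V_k-U)\le\Big(\int e_E(V_k-U)\Big)^{1/5}\Big(\int|y|^{5/2}e_E(V_k-U)\Big)^{4/5}\longrightarrow0.\tag{6}
$$
In particular $V_k\to U$ in $L^2(\mathbb R^n)$, which gives the formula for $\|u_k\|_2^2$. Since $h$ is continuous, it also gives $\int_Mhu_k^2=(h(x_0)\mu+o(1))\delta^2$.

In normal coordinates,
$$
\sqrt{\det g}=1-\tfrac16\operatorname{Ric}_{x_0}(x,x)+O(|x|^3),\qquad g^{-1}=I+P(x)+O(|x|^3).
$$
The matrix $P(x)$ is homogeneous of degree two, and $P(x)x=0$ by the Gauss lemma. Insert these expansions into $\int_M|\nabla(\chi(r)u_k)|^2$ and $N(\chi(r)u_k)$, and rescale.

By (4), the cubic remainders contribute $O(\delta^{5/2})$. The quadratic terms carry a factor $\delta^2$, and by (6) we may replace $V_k$ by $U$ in them at a cost of $o(\delta^2)$. Since $U$ is radial, $P\nabla U=0$, and $\operatorname{Ric}_{x_0}(y,y)$ may be replaced by its spherical mean $S|y|^2/n$, where $S=\operatorname{Scal}_g(x_0)$. Thus
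$$
Q(u_k)=Q_E(V_k)+\Big(h(x_0)\mu-\frac{S\alpha}{6n}\Big)\delta^2+o(\delta^2),\qquad
N(u_k)=N_E(V_k)-\frac{S\beta}{6n}\,\delta^2+o(\delta^2).
$$
Using $Q_E(V_k)\to1$ and (5), we get
$$
N(u_k)-Q(u_k)^{q/2}=\Big[N_E(V_k)-Q_E(V_k)^{q/2}\Big]-\frac q2\big(h(x_0)-c_{n,s}S\big)\mu\,\delta^2+o(\delta^2).
$$
The middle term vanishes by (1), and the square bracket is nonpositive by (F1). If $u_k=B_{\delta_k}$, then $Q_E(V_k)$ and $N_E(V_k)$ both equal $1+O(\delta^{n-2})$, so the bracket is $o(\delta^2)$. ∎

**Lemma 3.** *Let $u_k\ge0$ be weak solutions of (2), where the $t_k$ are any real numbers with $\liminf t_k\ge0$. If $u_k=B_{\delta_k}+o(1)$ in $H^1(M)$ with $\delta_k\to0$, then $(u_k)$ is tame.*

*Proof.* Take $\rho$ from Lemma 1(c). Let $\omega=\min(r,\rho)^{5/4}$, a Lipschitz function, and put $z_k=\omega u_k$. Testing (2) with $\omega^2u_k$ gives
$$
Q(z_k)+t_k\|z_k\|_2^2=\int_M|\nabla\omega|^2u_k^2+I_k,\qquad I_k:=\int_Mr^{-s}u_k^{q-2}z_k^2 .\tag{7}
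$$
By coercivity and $\liminf t_k\geq 0$, the left side is at least $(1-o(1))Q(z_k)$. By Lemma 1(c),
$$
\int_M|\nabla\omega|^2u_k^2=\frac{25}{16}\int_{\{r<\rho\}}r^{-2}z_k^2\le\frac{25}{32}\,Q(z_k).
$$
Split $I_k$ at $r=R\delta_k$, and apply Hölder's inequality and (F1) to the outer part:
$$
I_k\le(R\delta_k)^{5/2}N(u_k)+C\Big(\int_{\{r>R\delta_k\}}r^{-s}u_k^q\Big)^{1-2/q}Q(z_k).
$$
Since $u_k=B_{\delta_k}+o(1)$, the last integral tends to $\int_{\{|y|>R\}}|y|^{-s}U^q$. So we can fix $R$ so large that $I_k\le C\delta_k^{5/2}+\frac18Q(z_k)$ for all large $k$.

As $\frac{25}{32}+\frac18<1$, (7) yields $Q(z_k)=O(\delta_k^{5/2})$, and then $I_k=O(\delta_k^{5/2})$. Finally, $r^{5/2}\le C\omega^2$ and $\omega|\nabla u_k|\le|\nabla z_k|+\frac54z_k/r$. By Hardy's inequality on $M$,
$$
\int_Mr^{5/2}e(u_k)\le C\big(Q(z_k)+I_k\big)=O(\delta_k^{5/2}).\qquad∎
$$

## 4. Proof of the Theorem

For $\varepsilon>0$ put
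$$
Q_\varepsilon(u)=Q(u)-\varepsilon\|u\|_2^2,\qquad F_\varepsilon(u)=N(u)-\frac1\varepsilon\|u\|_2^q,\qquad K_\varepsilon=\sup_{Q_\varepsilon(u)=1}F_\varepsilon(u).
$$
We take $\varepsilon$ so small that $Q_\varepsilon\ge\frac12Q$. Then $K_\varepsilon<\infty$. By homogeneity, $F_\varepsilon(u)\le K_\varepsilon Q_\varepsilon(u)^{q/2}$ for all $u\in H^1(M)$.

**Step 1: $K_\varepsilon>1$.** Fix $\varepsilon$ and let $\delta\to0$. By Lemma 2,
$$
F_\varepsilon(B_\delta)-Q_\varepsilon(B_\delta)^{q/2}=\frac q2\,\varepsilon\mu\delta^2+O(\delta^q/\varepsilon)+o(\delta^2).
$$
Since $q>2$, this is positive for small $\delta$.

**Step 2: $K_\varepsilon$ is attained.** Let $(f_j)$ be a maximizing sequence. Replacing $f_j$ by $|f_j|$ and passing to a subsequence, we may assume that $0\le f_j\to w$ weakly in $H^1(M)$, strongly in $L^2(M)$, and a.e.

Put $\theta=Q_\varepsilon(w)\in[0,1]$. Then $Q(f_j-w)\to1-\theta$. By (F2) and Lemma 1(a),
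$$
K_\varepsilon=F_\varepsilon(w)+\lim_jN(f_j-w)\le K_\varepsilon\theta^{q/2}+(1-\theta)^{q/2}\le K_\varepsilon\theta+(1-\theta).
$$
Since $K_\varepsilon>1$, this forces $\theta=1$. So $f_j\to w$ strongly, and $w_\varepsilon:=w\ge0$ is a maximizer.

By the Lagrange multiplier rule, $F_\varepsilon'(w_\varepsilon)=\lambda Q_\varepsilon'(w_\varepsilon)$. Testing with $w_\varepsilon$ gives $2\lambda=qK_\varepsilon$. Hence
$$
\Delta_gw_\varepsilon+(h+t_\varepsilon)w_\varepsilon=K_\varepsilon^{-1}r^{-s}w_\varepsilon^{q-1},\qquad t_\varepsilon:=-\varepsilon+\frac{\|w_\varepsilon\|_2^{q-2}}{\varepsilon K_\varepsilon}.\tag{8}
$$
So $u_\varepsilon:=K_\varepsilon^{-1/(q-2)}w_\varepsilon$ solves (2) with the constant $t_\varepsilon\ge-\varepsilon$. By (F4), it is continuous and positive.

**Step 3: the maximizers form one bubble.** We have
$$
1<K_\varepsilon=N(w_\varepsilon)-\frac1\varepsilon\|w_\varepsilon\|_2^q.\tag{9}
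$$
The $w_\varepsilon$ are bounded in $H^1(M)$, so (9) gives $\|w_\varepsilon\|_2^q\le C\varepsilon$. Therefore, as $\varepsilon\to0$, we have $w_\varepsilon\rightharpoonup0$ and $Q(w_\varepsilon)=1+\varepsilon\|w_\varepsilon\|_2^2\to1$. By (9) and Lemma 1(a),
$$
1<K_\varepsilon\le N(w_\varepsilon)\le1+o(1).
$$
Lemma 1(b) now gives $\varepsilon_k\to0$ and $\delta_k\to0$ with $w_{\varepsilon_k}=B_{\delta_k}+o(1)$. Write $w_k,u_k,t_k$ for $w_{\varepsilon_k},u_{\varepsilon_k},t_{\varepsilon_k}$. Since $K_{\varepsilon_k}\to1$, we also have $u_k=B_{\delta_k}+o(1)$ in $H^1(M)$.

**Step 4: $t_k\to0$.** Since $t_k\ge-\varepsilon_k$, Lemma 3 shows that $(u_k)$ is tame. Hence so is $(w_k)$. By Lemma 2,
$$
N(w_k)\le\big(1+\varepsilon_k\|w_k\|_2^2\big)^{q/2}+o\big(\|w_k\|_2^2\big)=1+o\big(\|w_k\|_2^2\big).
$$
Comparing with (9) gives $\varepsilon_k^{-1}\|w_k\|_2^q=o(\|w_k\|_2^2)$, that is, $\varepsilon_k^{-1}\|w_k\|_2^{q-2}\to0$. By (8), $t_k\to0$. This proves the Theorem. ∎

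## Appendix: proof of (F3)

Let $\Omega_j=\{2^j<|x|<2^{j+1}\}$ for $j\in\mathbb Z$, and let $m_j(v)=\int_{\Omega_j}|x|^{-s}|v|^q$. The Sobolev inequality on $\Omega_0$ and scaling give
$$
m_j(v)^{2/q}\le C\int_{\Omega_j}\big(|\nabla v|^2+|x|^{-2}v^2\big),
$$
with $C$ independent of $j$. Summing and using Hardy's inequality, we get $N_E(v)\le C\,Q_E(v)\sup_jm_j(v)^{1-2/q}$.

Dilations preserve $Q_E$ and $N_E$, so after dilating each $v_k$ we may assume $m_0(v_k)\ge c>0$. Along a subsequence, $v_k\to v\ge0$ weakly in $D$ and a.e. By Rellich's theorem on $\Omega_0$, $v\ne0$.

Put $\theta=Q_E(v)\in(0,1]$. Then (F1) and (F2) give $1\le\theta^{q/2}+(1-\theta)^{q/2}$, so $\theta=1$. Thus $v_k\to v$ strongly and $Q_E(v)=N_E(v)=1$. By the equality case of (F1), $v$ is a dilate of $U$. Undoing the dilations proves (F3). ∎
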